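# A short proof that bar is left adjoint to completed cobar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen, Roca i Lucio and Yalin proved that, after inverting quasi-isomorphisms, the bar construction is left adjoint to the completed cobar construction. They also proved that this adjunction is equivalent to those of Heuts and Lurie. We give a short proof. One lifting lemma identifies coalgebras with complete filtered algebras whose associated graded is free. The bar construction then becomes the completed adic filtration, and its right adjoint forgets the filtration.

## 1. Introduction

Let $k$ be a field and $\mathcal D$ its unbounded derived ∞-category. Fix a dg operad $P$ with $P(0)=0$, $P(1)=k$ and each $P(n)$ finite-dimensional. Assume that $\operatorname{char}k=0$ or that $P$ is non-symmetric. In the second case we regard $P$ as a symmetric operad with free actions. Put
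$$P_n(V)=P(n)\otimes_{\Sigma_n}V^{\otimes n},\qquad P(V)=\bigoplus_n P_n(V),\qquad \widehat P(V)=\prod_n P_n(V).$$
Each $P_n$ preserves quasi-isomorphisms. We filter $\widehat P(V)$ by $F^m=\prod_{n\ge m}P_n(V)$. Derivations and algebra maps out of $\widehat P(V)$ are always filtered, so they are determined by their values on $V$.

Let $\mathsf{alg}$ be the category of dg $P$-algebras. Let $\mathsf{coalg}$ be the category of all dg $\Omega P^*$-coalgebras, with strict morphisms and no conilpotence condition. A coalgebra structure on a complex $C$ is a family of maps $C\to P_n(C)$, $n\geq2$, of degree $-1$, satisfying the Maurer–Cartan equation. Equivalently, it is a differential $d$ on the $P$-algebra $\widehat P(C)$ whose linear part is the differential of $C$. A morphism is a chain map $f$ such that $\widehat P(f)$ commutes with $d$. For $P=\mathrm{Ass}$, such a structure is an $A_\infty$-coalgebra structure on $\Sigma C$.

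Write $\widehat\Omega C$ for the *filtered* algebra $(\widehat P(C),d)$, and $U\widehat\Omega C$ for its underlying algebra. Let $B\colon\mathsf{alg}\to\mathsf{coalg}$ be the classical bar construction, so that $\widehat\Omega BA$ is the completion of $\Omega BA=(P(BA),d)$. In the notation of [PRY], $B=\mathrm{Inc}\circ\mathrm B_\pi$ and $U\widehat\Omega=\mathrm{Res}\circ\widehat\Omega_\iota$. Let $W$ denote the quasi-isomorphisms.

**Theorem 1** ([PRY, Theorems A–D]).

- **(a)** The functors $B$ and $U\widehat\Omega$ preserve quasi-isomorphisms and induce an adjunction of ∞-categories, with $B$ as left adjoint,
$$B:\mathsf{alg}[W^{-1}]\rightleftarrows\mathsf{coalg}[W^{-1}]:U\widehat\Omega .$$
- **(b)** This adjunction is equivalent to Heuts's Koszul duality adjunction for $P$.
- **(c)** For $P=\mathrm{Ass}$, over any field, it is equivalent to Lurie's bar–cobar adjunction.
- **(d)** The inclusion–restriction square (§6) is a commutative square of Quillen adjunctions for the transferred model structures. The unit of (a) is the derived completion. The counit is the inclusion of the derived maximal conilpotent subcoalgebra.

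Precisely, for (b) and (c) we construct an equivalence $\Phi$ from $\mathsf{coalg}[W^{-1}]$ to Heuts's or Lurie's ∞-category of coalgebras such that $\Phi\circ B$ is their left adjoint. The underlying object of $\Phi(C)$ is naturally $C$ in (b) and $\Sigma C$ in (c).

**The previous proof.** The only proof I know is that of [PRY]. It passes through absolute algebras and two Bousfield localizations, and it rests on three substantial theorems:

1. the Le Grignou–Lejay Quillen equivalence [LL], which requires computing with cofree non-conilpotent coalgebras;
2. the rectification theorem for coalgebras [PRY0], proved by induction over cell attachments of operads;
3. for (c), the Heuts–Land comparison of Lurie's bar construction with operadic Koszul duality (see [PRY, §7]).

**What is new.** The proof below uses none of these three theorems. Parts (a)–(c) involve no absolute algebras, no cofree non-conilpotent coalgebras and no model structure on coalgebras. Their only chain-level computation is Lemma 2. Parts (b) and (c) follow together by placing a coalgebra in filtration weight one. In particular, we obtain rather than assume that $A_\infty$-coalgebras model non-counital $\mathbb E_1$-coalgebras. The further results of [PRY] on absolute algebras (Theorems E and F) are not treated here.

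**Sources of ideas.** Theorem 4 is a filtered counterpart of the equivalence in [LL]. Adic filtrations with free associated graded are used for Koszul duality, under finiteness hypotheses, in [BM, Fu]. Lemma 2 is an obstruction argument in the style of Kadeishvili and Lefèvre-Hasegawa. Lemma 3 is a form of the Waldhausen–Cisinski approximation theorem. Lemma 6 is nilpotent Koszul duality [FG, Bur].

## 2. Standard background

### Filtered objects

Let $\mathcal F$ be the ∞-category of sequences $X^0\leftarrow X^1\leftarrow\cdots$ in $\mathcal D$, and $\mathcal G$ that of $\mathbb N$-graded objects. Both carry the Day convolution product. See [BM] for the following facts.

Call $X$ *complete* if $\lim X^n=0$, and *positive* if $\operatorname{gr}^0X=0$. The complete objects form a symmetric monoidal localization $L\colon\mathcal F\to\widehat{\mathcal F}$. The functor $\operatorname{gr}\colon\widehat{\mathcal F}\to\mathcal G$ is symmetric monoidal and conservative, and it preserves limits and colimits. The functor $U\colon\mathcal F\to\mathcal D$, $X\mapsto X^0$, is symmetric monoidal and preserves colimits.

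Let $V\langle n\rangle$ be the complete object equal to $V$ in positions $0,\dots,n$ and zero afterwards. Then
$$\operatorname{Map}(V\langle n\rangle,X)\simeq\operatorname{Map}(V,X^n),\qquad V\langle n\rangle\otimes V'\langle m\rangle\simeq(V\otimes V')\langle n+m\rangle. \tag{1}$$

Write $\operatorname{Alg}(\mathcal C)$ for the ∞-category of $P$-algebras in $\mathcal C$.

### Three quoted facts

**(S1) Rectification of algebras** [Hin, Hau]. Strict $P$-algebras in complexes, and in sequences of complexes, have model structures whose weak equivalences and fibrations are the levelwise quasi-isomorphisms and surjections. They present $\operatorname{Alg}(\mathcal D)$ and $\operatorname{Alg}(\mathcal F)$. For $P=\mathrm{Ass}$ see also [HA, 4.1.8.4].

**(S2) The bar–cobar resolution** [LV, Ch. 11; Val]. The functor $B$ preserves quasi-isomorphisms, and $\Omega BA\to A$ is a cofibrant replacement.

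**(S3) Categories of cofibrant objects** [Bro; Cis, §7.5]. Let $\mathsf C$ be a category of cofibrant objects in Brown's sense. Then $\mathsf C[W^{-1}]$ has finite colimits, and each of its morphisms is homotopic to some $s^{-1}f$ with $f$ in $\mathsf C$ and $s\in W$. Suppose that a functor from $\mathsf C$ to a finitely cocomplete ∞-category inverts $W$, preserves the initial object, and preserves pushouts along cofibrations. Then the induced functor on $\mathsf C[W^{-1}]$ preserves finite colimits.

### Models and the adic filtration

A *model* is a strict $P$-algebra in sequences of complexes. A *complete model* is one given by subcomplexes $A=A^0\supseteq A^1\supseteq\cdots$ with $A=\lim A/A^n$. An example is $\widehat\Omega C$.

Forgetting differentials, a cofibrant model $E$ is a retract of a free algebra on a sum of objects $V\langle n\rangle$. So its transition maps are injective. Its completion $\widehat E=\lim E/E^n$ is a complete model with the same associated graded, and therefore represents $LE$.

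The functor $E\mapsto E^1$ from models to $\mathsf{alg}$ is right Quillen. Its left adjoint sends a quasi-free algebra $(P(V),d)$ to the same algebra filtered by $\bigoplus_{n\ge m}P_n(V)$, as one checks on generators. Let $\operatorname{ad}$ be the derived left adjoint. By (S2), $\operatorname{ad}A$ is $\Omega BA$ with this filtration. Hence, naturally,
$$\operatorname{Map}(\operatorname{ad}A,E)\simeq\operatorname{Map}(A,E^1),\qquad U\operatorname{ad}A\simeq A,\qquad L\operatorname{ad}A\simeq\widehat\Omega BA. \tag{2}$$

### Algebras with free associated graded

Let $\mathcal K\subset\operatorname{Alg}(\widehat{\mathcal F})$ be the full subcategory of positive algebras $E$ for which every multiplication map
$$P_n(\operatorname{gr}^1E)\to\operatorname{gr}^nE$$
is an equivalence. It contains each $\widehat\Omega C$, and $\operatorname{gr}^1\widehat\Omega C=C$.

The free algebra on generators of weight one defines a fully faithful left adjoint $\mathcal D\to\operatorname{Alg}(\mathcal G)$. The category $\mathcal K$ is the preimage of its essential image under the conservative, colimit-preserving functor $\operatorname{gr}$. Therefore:

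$$\mathcal K\text{ is cocomplete, and }\operatorname{gr}^1\colon\mathcal K\to\mathcal D\text{ is conservative and preserves colimits.} \tag{3}$$

## 3. The lifting lemma

**Lemma 2.** Let $A$ be a complete model of an object of $\mathcal K$, let $C$ be a coalgebra, and let $f\colon\widehat\Omega C\to A$ be a map of models. Factor $\operatorname{gr}^1f$ as an inclusion of complexes followed by a quasi-isomorphism:
$$C\subset V\xrightarrow{\ q\ }\operatorname{gr}^1A .$$

1. The complex $V$ has a coalgebra structure extending that of $C$, such that $f$ extends to a map $g\colon\widehat\Omega V\to A$ with $\operatorname{gr}^1g=q$.
2. Suppose that $A=\widehat\Omega D$, that $f$ comes from a coalgebra morphism $C\to D$, and that $q$ is surjective. Then the structure can be chosen so that $q\colon V\to D$ is a coalgebra morphism.

*Proof.* (1) Choose a graded complement of $C$ in $V$. Define a derivation $d$ of $\widehat P(V)$, compatible with the differential of $P$, and a graded algebra map $g\colon\widehat P(V)\to A$ as follows. On $C$ they are the given differential and $f$. On the complement they are $d_V$ and any linear lift of $q$ to $A^1$. We must remove the errors
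$$a=d^2,\qquad b=d_Ag-gd .$$
Here $a$ is a derivation and $b$ is a derivation along $g$. Both vanish on $C$, and
$$da-ad=0,\qquad d_Ab+bd=-ga. \tag{4}$$

Suppose that $a(V)\subset F^n$ and $b(V)\subset A^n$ for some $n\geq 2$. This holds initially for $n=2$, because $q$ is a chain map. Then $a$ and $b$ send $F^2$ into filtration $n+1$. Consider their leading terms
$$\bar a\in\operatorname{Hom}(V/C,P_nV),\qquad \bar b\in\operatorname{Hom}(V/C,\operatorname{gr}^nA).$$
Write $\partial$ for the differential of these Hom complexes, and put $\gamma=\operatorname{gr}^ng$. Modulo filtration $n+1$, the identities (4) read
$$\partial\bar a=0,\qquad\partial\bar b=-\gamma\bar a .$$

The map $\gamma$ is the composite $P_nV\to P_n(\operatorname{gr}^1A)\to\operatorname{gr}^nA$, so it is a quasi-isomorphism. Since $k$ is a field, so is $\operatorname{Hom}(V/C,\gamma)$. The pair $(\bar a,\bar b)$ is a cycle in the acyclic cone of this map. Hence there are $x\colon V/C\to P_nV$ of degree $-1$ and $y\colon V/C\to\operatorname{gr}^nA$ of degree $0$ with
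$$\bar a+\partial x=0,\qquad \bar b+\partial y-\gamma x=0. \tag{5}$$

On generators, add $x$ to $d$, and add a lift $V/C\to A^n$ of $y$ to $g$. This changes nothing on $C$. On $F^2$ it changes $d$ and $g$ only in filtration $\geq n+1$. So the new leading terms are the left-hand sides of (5), and the new errors send $V$ into filtration $n+1$. The successive corrections converge by completeness, and in the limit $a=b=0$.

(2) Choose a graded linear section $\sigma$ of $q$. Define a graded algebra endomorphism $\varphi$ of $\widehat P(V)$ by
$$\varphi(v)=v+\widehat P(\sigma)\bigl(g(v)-q(v)\bigr).$$
It is the identity on the associated graded, so it is invertible. It fixes $\widehat P(C)$, and $\widehat P(q)\varphi=g$. Replacing $d$ by $\varphi d\varphi^{-1}$ therefore gives the required structure. ∎

## 4. The adjunction

**Lemma 3.** Let $T\colon\mathcal A\to\mathcal B$ be a conservative functor between finitely cocomplete ∞-categories that preserves finite colimits. Suppose that every map $TX\to Y$ factors as $T(X\to X')$ followed by an equivalence. Then $T$ is an equivalence.

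*Proof.* Taking $X$ initial shows that $T$ is essentially surjective.

Given $u\colon TX\to TY$, apply the hypothesis to $(u,\mathrm{id})\colon T(X\sqcup Y)\to TY$. We obtain $X\xrightarrow{i}Y'\xleftarrow{j}Y$ with $Tj$ invertible and $u\simeq(Tj)^{-1}Ti$. Then $j$ is invertible and $u\simeq T(j^{-1}i)$. So $T$ is surjective on $\pi_0$ of mapping spaces.

The hypotheses pass to $\mathcal A_{Z/}\to\mathcal B_{TZ/}$, so the same surjectivity holds there. Take $Z=S^{n-1}\otimes X$, with the fold map to $X$ and an arbitrary map to $Y$. Surjectivity then says that every square from $S^{n-1}\to *$ to $\operatorname{Map}(X,Y)\to\operatorname{Map}(TX,TY)$ has a diagonal filler. This holds for all $n\geq 0$, so $T$ is fully faithful. ∎

**Theorem 4.** The functor $\widehat\Omega$ induces an equivalence $\mathsf{coalg}[W^{-1}]\simeq\mathcal K$.

*Proof.* Colimits of coalgebras are computed in complexes. Indeed, the maps $C_i\to\widehat P(C_i)\to\widehat P(\operatorname{colim}C_i)$ define a derivation whose square vanishes on the image of every $C_i$. By Lemma 2(2), applied to the mapping cylinder, every coalgebra morphism factors as an injection followed by a quasi-isomorphism. So $\mathsf{coalg}$ is a category of cofibrant objects, with the injections as cofibrations.

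Since $\operatorname{gr}^1\widehat\Omega C=C$, statement (3) shows that $\widehat\Omega$ inverts exactly the quasi-isomorphisms. It also shows that $\widehat\Omega$ preserves the initial object and pushouts along injections. By (S3), the induced functor $\mathsf{coalg}[W^{-1}]\to\mathcal K$ is conservative and preserves finite colimits.

It remains to check the factorization hypothesis of Lemma 3 for a map $\widehat\Omega C\to Y$ in $\mathcal K$. Take cofibrant replacements and complete them. This represents the map by complete models
$$\widehat\Omega C\xleftarrow{\ p\ }E\longrightarrow A,$$
where $p$ is a weak equivalence and $\operatorname{gr}^1p$ is surjective.

Choose a chain section $C\to\operatorname{gr}^1E$ of $\operatorname{gr}^1p$. Lemma 2(1), applied to the zero coalgebra and this section, gives a coalgebra $C'$ with the same underlying complex as $C$ and a map $g\colon\widehat\Omega C'\to E$ with $\operatorname{gr}^1(pg)=\mathrm{id}$. Then $\operatorname{gr}(pg)=\mathrm{id}$, so $pg$ is an isomorphism by completeness. Thus $p$ has a section, and our map is represented by a map of models $f\colon\widehat\Omega C\to A$.

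Now apply Lemma 2(1) to $f$. It gives a factorization $\widehat\Omega C\to\widehat\Omega V\to A$. The first map comes from a coalgebra morphism, and the second is an equivalence by (3). ∎

**Proof of Theorem 1(a).** Both functors preserve quasi-isomorphisms, by (S2) and (3). By Theorem 4 and (2), there are natural equivalences
$$\operatorname{Map}(BA,C)\simeq\operatorname{Map}(L\operatorname{ad}A,\widehat\Omega C)\simeq\operatorname{Map}(\operatorname{ad}A,\widehat\Omega C)\simeq\operatorname{Map}(A,U\widehat\Omega C).\qquad∎$$

## 5. Comparison with Heuts and Lurie

### The two constructions

Let $\mathcal C$ be one of $\mathcal D,\mathcal F,\widehat{\mathcal F},\mathcal G$. Let $\cot\colon\operatorname{Alg}(\mathcal C)\to\mathcal C$ be the derived indecomposables, left adjoint to the trivial algebra functor. In both cases below we write
$$\mathbf{bar}\colon\operatorname{Alg}(\mathcal C)\to\operatorname{Coalg}(\mathcal C)$$
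for the left adjoint of the adjunction in question.

**Heuts's case** [Heu, §§2, 7 and Appendix A]. For a symmetric sequence $M$ in arities $\geq 1$, put $M_n(X)=(M(n)\otimes X^{\otimes n})_{h\Sigma_n}$. Symmetric sequences act on $\mathcal C$ by $\bigoplus_nM_n$. They also act on $\operatorname{Pro}(\mathcal C)$, where for constant $X$ the object $M\cdot X$ is the tower of finite products $\prod_{n\le m}M_n(X)$.

Let $Q$ be the bar cooperad of $P$. Then $\operatorname{Coalg}(\mathcal C)$ consists of the $Q$-comodules in $\operatorname{Pro}(\mathcal C)$ whose underlying pro-object is constant. The comonad $\cot\circ\operatorname{triv}$ is $\bigoplus_n Q_n$. The coalgebra $\mathbf{bar}\,A$ is $\cot A$, with its canonical coaction followed by the map from the sum to the product.

**Lurie's case** [HA, §5.2.2]. Here $P=\mathrm{Ass}$, and $\operatorname{Coalg}(\mathcal C)$ consists of non-counital $\mathbb E_1$-coalgebras. We identify non-unital with augmented objects [HA, 5.4.4.10]. The underlying object of $\mathbf{bar}\,A$ is the reduced part of $\mathbf 1\otimes_{\mathbf 1\oplus A}\mathbf 1$, which is $\Sigma\cot A$.

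In both cases $\mathbf{bar}$ commutes with $\mathcal D$-linear symmetric monoidal functors that preserve colimits, such as $U$, $L$ and $\operatorname{gr}$. In Heuts's case this holds because such functors respect the two actions and the relative composition product $\cot A=\mathbf 1\circ_PA$. In Lurie's case it is [HA, 5.2.3.11].

### Coalgebras of weight one

Let $\operatorname{Coalg}_1$ denote the full subcategory of coalgebras whose underlying filtered object has the form $V\langle1\rangle$.

**Lemma 5.** The functors $U$ and $L$ induce equivalences
$$\operatorname{Coalg}(\mathcal D)\xleftarrow{\ \simeq\ }\operatorname{Coalg}_1(\mathcal F)\xrightarrow{\ \simeq\ }\operatorname{Coalg}_1(\widehat{\mathcal F}).$$

*Proof.* Non-counital coalgebras and comodules are, by definition, maps of ∞-operads into an opposite category. Those with underlying object in a full subcategory $\mathcal X$ depend only on the full suboperad spanned by $\mathcal X$. In Lurie's case we omit nullary operations, and in Heuts's case we include the acting symmetric sequences. The operation spaces that involve $\mathcal X$ are, respectively,
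$$\operatorname{Map}(X,Y_1\otimes\dots\otimes Y_n)\quad(n\ge1),\qquad \operatorname{Map}(X,M\cdot Y)=\prod_{n\ge1}\operatorname{Map}(X,M_nY), \tag{6}$$
with $X,Y,Y_i\in\mathcal X$. So a functor that respects the tensor product or action, even oplaxly, and induces equivalences on the spaces (6), identifies coalgebras on $\mathcal X$ with coalgebras on its essential image.

For objects $V\langle 1\rangle$, the spaces (6) are products of spaces $\operatorname{Map}(V\langle1\rangle,V'\langle n\rangle)$ with $n\ge1$. By (1), $U$ identifies such a space with $\operatorname{Map}(V,V')$. The functor $L$ preserves it because $V'\langle n\rangle$ is complete. ∎

**Lemma 6.** The functor $\mathbf{bar}$ is an equivalence from positive algebras to positive coalgebras in $\widehat{\mathcal F}$. It restricts to an equivalence $\mathcal K\simeq\operatorname{Coalg}_1(\widehat{\mathcal F})$.

*Proof.* Let $E$ be a positive algebra in $\widehat{\mathcal F}$ or $\mathcal G$. As in [HH], filter $E=P\circ_PE$ using the right submodules $P_{\ge j}\subset P$ of operations of arity at least $j$. The $j$-th layer is $P_j(\cot E)$. By positivity, $\operatorname{gr}^n(P_{\ge j}\circ_PE)=0$ for $j>n$. Thus:

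$$\operatorname{gr}^nE\text{ has a natural finite filtration with layers }\operatorname{gr}^nP_j(\cot E),\quad 1\le j\le n. \tag{7}$$

In particular, $\cot$ is conservative on positive algebras, and $\operatorname{gr}^1\cot E\simeq\operatorname{gr}^1E$.

Applying $\cot$ to $P(\operatorname{gr}^1E)\to\operatorname{gr}E$ therefore gives the inclusion of the weight-one part of $\operatorname{gr}\cot E$. So a positive complete algebra $E$ lies in $\mathcal K$ exactly when $\operatorname{gr}\cot E$ is concentrated in weight one. By completeness, this means that $\cot E$ has the form $V\langle1\rangle$. Hence the second assertion follows from the first, which we now prove.

*Heuts's case* (compare [FG, 4.1.2]). We show that $\cot$ is comonadic on positive algebras. Let $E^\bullet$ be a cosimplicial positive algebra such that $\cot E^\bullet$ is split. Put $E=\operatorname{Tot}E^\bullet$, and let $u\colon\cot E\to\operatorname{Tot}\cot E^\bullet$ be the comparison map.

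Filter the equivalence $\operatorname{gr}^nE\to\operatorname{Tot}\operatorname{gr}^nE^\bullet$ by (7). Every functor preserves split totalizations, so the map on the $j$-th layer is $\operatorname{gr}^nP_j(u)$. For $j\ge2$ this involves only the maps $\operatorname{gr}^iu$ with $i<n$. By induction on $n$, the remaining layer $\operatorname{gr}^nu$ is an equivalence. So $u$ is an equivalence, and $\cot$ is comonadic by the Barr–Beck–Lurie theorem [HA, 4.7.3.5].

For positive $Y\in\widehat{\mathcal F}$, the map $\bigoplus_n M_nY\to\prod_n M_nY$ is an equivalence in $\widehat{\mathcal F}$, because only finitely many terms contribute to each graded piece. So the oplax linear inclusion $\widehat{\mathcal F}\to\operatorname{Pro}(\widehat{\mathcal F})$ induces equivalences on the operation spaces between positive objects. As in Lemma 5, positive coalgebras are therefore just coalgebras for the comonad $\bigoplus_n Q_n=\cot\circ\operatorname{triv}$.

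Thus $\mathbf{bar}$ is a functor between two comonadic ∞-categories that induces an equivalence of comonads. It is therefore an equivalence.

*Lurie's case.* We use the ∞-categorical form of connected bar–cobar duality [Bur, Theorem A.6]: in graded objects of a stable presentably monoidal ∞-category, Lurie's adjunction is an equivalence between algebras and coalgebras whose augmentation ideals lie in positive weights.

The monoidal functor $\operatorname{gr}\colon\widehat{\mathcal F}\to\mathcal G$ preserves limits and colimits. By [HA, 5.2.3.11] and its dual, it commutes with bar, cobar, the unit and the counit. Since it is conservative, the unit and counit are equivalences on positive objects of $\widehat{\mathcal F}$. ∎

**Proof of Theorem 1(b) and (c).** By Theorem 4 and Lemmas 5 and 6, the composite
$$\Phi\colon\ \mathsf{coalg}[W^{-1}]\xrightarrow{\ \widehat\Omega\ }\mathcal K\xrightarrow{\ \mathbf{bar}\ }\operatorname{Coalg}_1(\widehat{\mathcal F})\xrightarrow{\ L^{-1}\ }\operatorname{Coalg}_1(\mathcal F)\xrightarrow{\ U\ }\operatorname{Coalg}(\mathcal D)$$
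is an equivalence. Since $\operatorname{gr}^1\cot\widehat\Omega C\simeq C$, the underlying object of $\Phi(C)$ is $C$ in Heuts's case and $\Sigma C$ in Lurie's.

Comparing right adjoints gives $\cot\operatorname{ad}A\simeq(\cot A)\langle1\rangle$. So $\mathbf{bar}(\operatorname{ad}A)$ lies in $\operatorname{Coalg}_1(\mathcal F)$. Now use (2) and the fact that $\mathbf{bar}$ commutes with $L$ and $U$. Naturally in $A$,
$$\Phi(BA)\simeq UL^{-1}\,\mathbf{bar}(L\operatorname{ad}A)\simeq U\,\mathbf{bar}(\operatorname{ad}A)\simeq\mathbf{bar}(U\operatorname{ad}A)\simeq\mathbf{bar}\,A .$$
So $\Phi$ identifies the left adjoints, and hence the adjunctions. ∎

## 6. The inclusion–restriction square

Nothing above depends on this section. The square of [PRY] has left adjoints
$$\begin{array}{ccc}
\mathrm BP\text{-}\mathsf{coalg}&\xrightarrow{\ \Omega_\pi\ }&\mathsf{alg}\\
{\scriptstyle\mathrm{Inc}}\downarrow&&\downarrow{\scriptstyle c\mathrm{Abs}}\\
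\mathsf{coalg}&\xrightarrow{\ \widehat\Omega_\iota\ }&P^*\text{-}\mathsf{alg}^{\mathrm{comp}}.
\end{array}$$
The top left corner consists of conilpotent coalgebras. The bottom right consists of complete algebras over the monad $\widehat P$. The inclusion $\mathrm{Inc}$ preserves colimits between presentable categories, so it has a right adjoint $\mathrm{Sub}$. The functor $c\mathrm{Abs}$ is left adjoint to restriction along $P\to\widehat P$, so it sends $P(V)$ to $\widehat P(V)$.

The model structures on $\mathsf{alg}$ and $\mathsf{coalg}$ are transferred from complexes. The other two are transferred from these along the horizontal adjunctions. As in [PRY], we quote their existence from [Hin, Val, DH, LL]. We do not use the Quillen equivalence of [LL].

**Proof of Theorem 1(d).** A map from either $c\mathrm{Abs}\,\Omega_\pi C$ or $\widehat\Omega_\iota\mathrm{Inc}\,C$ to $R$ is a graded map $C\to R$ whose multiplicative extension commutes with the differentials on generators. So the square commutes. The horizontal functors are left Quillen by the definition of transfer.

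The indecomposables functor from $\mathsf{alg}$ to complexes is left Quillen, and it sends $\Omega_\pi C$ to $C$. So an (acyclic) cofibration of conilpotent coalgebras is an (acyclic) injection. Hence $\mathrm{Inc}$ is left Quillen.

The generating (acyclic) cofibrations of $\mathsf{alg}$ have the form $P(i)$, with $i$ an (acyclic) injection of complexes. The functor $c\mathrm{Abs}$ sends $P(i)$ to $\widehat\Omega_\iota(i)$, where $i$ is viewed as a map of trivial coalgebras. Hence $c\mathrm{Abs}$ is left Quillen.

By the proof of (a), the unit is $U\operatorname{ad}A\to UL\operatorname{ad}A$. This is
$$A\xleftarrow{\ \sim\ }\Omega BA\longrightarrow U\widehat\Omega BA=\mathrm{Res}\,c\mathrm{Abs}\,\Omega BA,$$
which is the derived completion.

Finally, $B=\mathrm{Inc}\circ\mathrm B_\pi$, and the classical adjunction $\Omega_\pi\dashv\mathrm B_\pi$ is a Quillen equivalence [Val, DH]. By uniqueness of adjoints, the counit of (a) is the derived counit $\mathrm{Inc}\,\mathbb R\mathrm{Sub}\,C\to C$. ∎
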